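\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{conj}{Conjecture}
\newcommand{\sw}{\operatorname{sw}}
\newcommand{\Mad}{\operatorname{Mad}}

\begin{document}

\title{New bounds on the strong weighting number of hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The strong weighting number $\sw(H)$ of a hypergraph $H$ is the least $m$ for which the edges can be given weights from $\{1,\ldots,m\}$ so that the vertices of every edge have pairwise different weighted degrees. It is finite exactly when $H$ is nice, that is, when no two adjacent vertices lie in the same set of edges. For nice graphs, the 1-2-3 Conjecture, proved by Keusch, gives $\sw(H)\le 3$. Bennett, Dudek, Frieze and Helenius (2016) found nice $r$-uniform hypergraphs with $\sw(H)\ge r^2-r+1$ and conjectured that $\sw(H)$ is bounded by a function of $r$. Grytczuk posed the same conjecture for all nice hypergraphs of rank $r$.

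We first show that a quadratic lower bound persists when the minimum degree is arbitrarily large. We then prove the conjecture: $\sw(H)\le 2r(r-1)^2+1$ for every nice hypergraph of rank at most $r$, where $r\ge3$. For real weights we obtain a sharp result: weights between $1$ and $r^2-r+1$ can keep adjacent weighted degrees at least $1$ apart. The same method bounds the additive chromatic number of a graph by a quadratic function of its maximum average degree. For planar graphs it gives $61$, improving the bound $468$ of Bartnicki et al.
\end{abstract}

\section{Introduction}

Let $H=(V,E)$ be a finite hypergraph, in which repeated edges are allowed. The \emph{rank} of $H$ is the largest size of an edge, and two distinct vertices are \emph{adjacent} if some edge contains both. Write $E(v)$ for the set of edges containing $v$. A weighting $w:E\to\mathbb R$ gives $v$ the \emph{weighted degree}
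\[
s_w(v)=\sum_{e\in E(v)}w(e),
\]
and $w$ is \emph{strong} if $s_w(u)\ne s_w(v)$ whenever $u$ and $v$ are adjacent. The \emph{strong weighting number} $\sw(H)$ is the least $m$ such that $H$ has a strong weighting with values in $\{1,\ldots,m\}$.

We call $H$ \emph{nice} if $E(u)\neq E(v)$ for all adjacent $u$ and $v$. Only nice hypergraphs have strong weightings, and for them distinct powers of $2$ provide one. A simple graph is nice exactly when it has no isolated edge. In 2004, Karo\'nski, {\L}uczak and Thomason \cite{KLT} asked whether three weights are always enough for such graphs. This became known as the 1-2-3 Conjecture, and it was settled twenty years later.

\begin{thm}[Keusch \cite{K}]\label{keusch}
If $G$ is a nice simple graph, then $\sw(G)\le3$.
\end{thm}

The problem extends to hypergraphs in two ways. Kalkowski, Karo\'nski and Pfender \cite{KKP} studied the weak version, where each edge only has to contain two vertices of different weighted degrees, and obtained a bound linear in the rank. Bennett, Dudek, Frieze and Helenius \cite{BDFH} studied strong weightings. They showed that two weights suffice for almost all $r$-uniform hypergraphs, and that deciding whether two weights suffice for a given uniform hypergraph is NP-complete. They also showed that the worst case is far from the typical one.

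\begin{thm}[Bennett, Dudek, Frieze and Helenius \cite{BDFH}]\label{bdfh}
If $r-1$ is a prime power, then some nice $r$-uniform hypergraph $H$ satisfies $\sw(H)\ge r^2-r+1$.
\end{thm}

They conjectured that the number of weights can be bounded in terms of $r$ alone. Grytczuk \cite{G} closed his survey with the same problem, without the assumption of uniformity.

\begin{conj}[\cite{BDFH,G}]\label{conj}
For every $r$ there is a constant $C(r)$ such that $\sw(H)\le C(r)$ for every nice hypergraph $H$ of rank at most $r$.
\end{conj}

Grytczuk's formulation is the dual one. Given a family of distinct sets in which every element belongs to at most $r$ sets, one has to label the elements from $\{1,\ldots,C(r)\}$ so that intersecting sets have different sums. He describes the problem as wide open even for $r=3$, and we know of no earlier value of $C(r)$ for any $r\ge3$.

Our main result confirms Conjecture \ref{conj}. For $g>0$, call a weighting $w$ \emph{$g$-strong} if $|s_w(u)-s_w(v)|\ge g$ for all adjacent $u$ and $v$.

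\begin{thm}\label{main}
Let $r\ge3$, and let $H$ be a nice hypergraph of rank at most $r$. Then
\[
\sw(H)\le 2r(r-1)^2+1 .
\]
More generally, for every positive integer $g$, there is a $g$-strong weighting of $H$ by integers between $g$ and $g+r(r-1)(g+2r-3)$.
\end{thm}

In particular, $25$ weights suffice for rank $3$. Behind Theorem \ref{main} is a statement about real weights, in which the number from Theorem \ref{bdfh} appears as an upper bound.

\begin{thm}\label{real}
Let $r\ge2$. Every nice hypergraph of rank at most $r$ has a $1$-strong weighting with values in the real interval $[1,r^2-r+1]$.
\end{thm}

The \emph{span} of a weighting is the difference between its largest and smallest values. The next theorem shows that, for infinitely many $r$, the interval in Theorem \ref{real} cannot be shortened and the second bound in Theorem \ref{main} is asymptotically tight as $g\to\infty$. Part (i) is a form of Theorem \ref{bdfh}, which we prove along the way. Part (ii) shows that large degrees are of little help.

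\begin{thm}\label{lower}
Let $r\ge3$, and suppose that $r-1$ is a prime power.

\smallskip
\noindent{\rm (i)} There is a nice $r$-uniform hypergraph $H_1$ without repeated edges such that, for every $g>0$, each $g$-strong weighting of $H_1$ has span at least $r(r-1)g$.

\smallskip
\noindent{\rm (ii)} For every positive integer $\delta$, there is a nice $r$-uniform hypergraph $H_2$ without repeated edges that has minimum degree at least $\delta$ and satisfies $\sw(H_2)\ge(r-1)^2$.
\end{thm}

For integer weights, the best value of $C(r)$ is thus at least quadratic and at most cubic in $r$. We do not determine its order.

The method also applies to vertex labelings of sparse graphs. The \emph{additive chromatic number} $\eta(G)$ of a simple graph $G$, introduced by Czerwi\'nski, Grytczuk and \.Zelazny \cite{CGZ}, is the least $m$ for which the vertices can be labeled from $\{1,\ldots,m\}$ so that the neighborhoods of any two adjacent vertices have different label sums. Koutsoutis and Koutsoutis \cite{KK} recently proved that $\eta(G)\le\Delta(G)+1$. Let $\Mad(G)$ denote the largest average degree of a subgraph of $G$. If $G$ is bipartite and $\Mad(G)\le2k$, then $\eta(G)\le k+1$ \cite{CGZ}. Without bipartiteness, an argument of Norin (see \cite{BBC}) gives a bound in terms of $k$, but it grows at least exponentially. For planar graphs, the best constant we know of is the following.

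\begin{thm}[Bartnicki, Bosek, Czerwi\'nski, Grytczuk, Matecki and \.Zelazny \cite{BBC}]\label{old}
If $G$ is planar, then $\eta(G)\le468$.
\end{thm}

We improve both bounds.

\begin{thm}\label{additive}
Let $k\ge3$ be an integer. If $\Mad(G)\le2k$, then $\eta(G)\le 8k^2-4k+1$. In particular, $\eta(G)\le61$ for every planar graph $G$.
\end{thm}

Our upper bounds have a parallel in work on \emph{proper orientations}, in which adjacent vertices have different out-degrees \cite{BGP}. Chen, Mohar and Wu \cite{CMW} and Wang, Wang and Yu \cite{WWY} bound the out-degrees of such an orientation in terms of $\Mad(G)$ and the chromatic number. They turn a density bound into a base orientation and record for each vertex its \emph{potential out-degree}, the largest out-degree it can still receive. Using the base orientation and a weighted matching lemma, they push the potential out-degrees below a target, and only then complete the orientation. Our proof has a similar outline, with hyperedges in place of vertices. The main point is that the pairs of vertices to be distinguished have density at most $\binom r2$ with respect to the hyperedges that can distinguish them, however large the degrees are.

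The individual steps differ from those in \cite{CMW,WWY} and use three classical tools. The potentials are lowered by a matrix scaling procedure, as in \cite{LSW,AZM}, instead of by choosing independent sets. The orientation is chosen by the sign-reversal argument from Bang's solution of the plank problem \cite{Bang}, which Ball \cite{Ball} also combined with a rescaling. The passage to integers uses the rounding theorem of Beck and Fiala \cite{BF}.

Section 2 contains the constructions for Theorem \ref{lower}. Theorem \ref{real} is proved in Section 3, and Theorems \ref{main} and \ref{additive} in Section 4.

We end the introduction with some notation. Throughout, $[a,b]$ is an interval of real numbers. For a real function $w$ and a finite set $A$, we write $w(A)=\sum_{x\in A}w(x)$, so that $s_w(v)=w(E(v))$. The symmetric difference of $A$ and $B$ is $A\triangle B$. In an oriented graph, $(u,v)$ is the arc from $u$ to $v$, and $N^+(v)$ and $N^-(v)$ are the sets of out-neighbors and in-neighbors of $v$.

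\section{$r$-uniform hypergraphs $H$ with large $\sw(H)$ ($r\ge3$)}

\noindent{\bf Sketch.}
We start from a set of pairwise disjoint edges and make their weights pairwise different. There are two ingredients.

\smallskip
\noindent(1) A forcer separates the weights of a few of these edges. We take the name from \cite{WWY}, where forcers exclude prescribed out-degrees. A forcer may have many edges, so it can also raise the degrees without offering any new freedom.

\smallskip
\noindent(2) A finite plane tells us where to place the forcers so that every pair of the starting edges is separated.

\subsection{Forcers}

Let $A$ be a set of vertices of a hypergraph $H$. A nonempty set $F$ of edges is a \emph{forcer} for $A$ if every edge of $F$ contains $A$ and every $v\in A$ lies in exactly one edge outside $F$. We denote that edge by $e_v$.

\begin{lem}\label{forcer}
If $F$ is a forcer for $A$ and $w$ is a $g$-strong weighting of $H$, then $|w(e_u)-w(e_v)|\ge g$ for all distinct $u,v\in A$.
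\end{lem}

\begin{proof}
Since $F$ is nonempty, $u$ and $v$ are adjacent. Their weighted degrees are $w(F)+w(e_u)$ and $w(F)+w(e_v)$.
\end{proof}

\subsection{The construction}

Let $\Pi$ be a projective or an affine plane of order $r-1$. In both cases each point is on $r$ lines, and any two points are on a common line. A \emph{flag} is a pair $(p,\ell)$ in which the point $p$ lies on the line $\ell$. For each point $p$ and each line $\ell$, put
\[
e_p=\{(p,\ell'):\ell'\ni p\},\qquad A_\ell=\{(p',\ell):p'\in\ell\}.
\]
Note that $|e_p|=r$.

\smallskip
(1) For $H_1$, let $\Pi$ be projective. It has $r^2-r+1$ points, and $|A_\ell|=r$. The vertices of $H_1$ are the flags, and its edges are the sets $e_p$ and $A_\ell$. Put $F_\ell=\{A_\ell\}$.

\smallskip
(2) For $H_2$, let $\Pi$ be affine. It has $(r-1)^2$ points, and $|A_\ell|=r-1$. Take a set $Z$ of $\delta+r$ new vertices and put $F_\ell=\{A_\ell\cup\{z\}:z\in Z\}$. The vertices of $H_2$ are the flags and the elements of $Z$. Its edges are the sets $e_p$, the members of all the $F_\ell$, and all $r$-subsets of $Z$.

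\begin{proof}[Proof of Theorem \ref{lower}]
Both hypergraphs are $r$-uniform and have no repeated edges. A flag $(p,\ell)$ lies in $e_p$, in the edges of $F_\ell$, and in no other edge. Hence different flags lie in different sets of edges. In $H_2$, a vertex $z\in Z$ lies in no edge $e_p$, and it is the only vertex of $Z$ in $A_\ell\cup\{z\}$. So both hypergraphs are nice. Moreover, in $H_2$ every flag has degree $|Z|+1>\delta$, and every vertex of $Z$ has degree at least $\binom{\delta+r-1}{r-1}>\delta$.

For each line $\ell$, the set $F_\ell$ is a forcer for $A_\ell$. Let $w$ be a $g$-strong weighting, and let $p$ and $p'$ be distinct points. Applying Lemma \ref{forcer} to the line through $p$ and $p'$ gives $|w(e_p)-w(e_{p'})|\ge g$. If $\Pi$ has $n$ points, the span of $w$ is therefore at least $(n-1)g$. This proves (i). A strong weighting by integers is $1$-strong, so (ii) follows as well.
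\end{proof}

\section{Proof of Theorem \ref{real}}

We need the following weighted matching lemma. It is obtained from Hall's theorem by taking $k$ copies of each vertex of $W$.

\begin{lem}[Hall; Ore \cite{Ore}]\label{ore}
Let $B$ be a bipartite graph with parts $U$ and $W$, and let $k$ be a positive integer. Suppose that $|S|\le k|N_B(S)|$ for every $S\subseteq U$. Then there is a map $\varphi:U\to W$ such that $\varphi(u)\in N_B(u)$ for every $u\in U$ and $|\varphi^{-1}(x)|\le k$ for every $x\in W$.
\end{lem}

We work in a setting that also covers Theorem \ref{additive}. Let $G$ be a simple graph, let $X$ be a finite set, and suppose that each vertex $v$ of $G$ comes with a set $X_v\subseteq X$. For $uv\in E(G)$, put $X_{uv}=X_u\triangle X_v$. A \emph{$k$-assignment} is a map $\varphi:E(G)\to X$ such that $\varphi(uv)\in X_{uv}$ for every edge $uv$ and $|\varphi^{-1}(x)|\le k$ for every $x\in X$.

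If $X=V(G)$ and $X_v=\{v\}$, a $k$-assignment is just an orientation with all out-degrees at most $k$, each edge being assigned to its tail. In general, it plays the part of the base orientation in \cite{CMW,WWY}.

\begin{lem}\label{key}
Suppose that there is a $k$-assignment. Then for every real $a$ and every $g>0$ there is a function $w:X\to[a,a+2kg]$ such that
\[
|w(X_u)-w(X_v)|\ge g\qquad\text{for every }uv\in E(G).
\]
\end{lem}

\begin{proof}
Let $\varphi$ be a $k$-assignment. In particular, every $X_{uv}$ is nonempty. Put $b=a/g+k$, and fix a real number $K>k$.

Given a function $\mu:X\to(0,1]$, we share each edge $uv$ among the elements of $X_{uv}$ in proportion to $\mu$. The \emph{potential out-degree} of $x\in X$ is the total share that it receives:
\[
d_\mu(x)=\sum_{\substack{uv\in E(G)\\ x\in X_{uv}}}\frac{\mu(x)}{\mu(X_{uv})}.
\]
We first bring all potential out-degrees down to at most $K$, and then orient $G$.

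\medskip
\noindent{\bf Step 1.} Choose $\varepsilon\in(0,1)$ so small that
\[
q:=\exp(-\varepsilon K)\,(1-\varepsilon)^{-k}<1 .
\]
This is possible because $\ln q=-\varepsilon(K-k)+O(\varepsilon^2)$. Start with $\mu(x)=1$ for all $x$. As long as some $x$ has $d_\mu(x)>K$, choose one such $x$ and replace $\mu(x)$ by $(1-\varepsilon)\mu(x)$.

To see that this process stops, consider
\[
\Phi(\mu)=\prod_{uv\in E(G)}\mu(X_{uv})\Big/\prod_{x\in X}\mu(x)^k .
\]
At all times $0<\mu\le1$, so the assignment $\varphi$ gives
\[
\prod_{uv\in E(G)}\mu(X_{uv})\ \ge\prod_{uv\in E(G)}\mu(\varphi(uv))\ =\ \prod_{x\in X}\mu(x)^{|\varphi^{-1}(x)|}\ \ge\ \prod_{x\in X}\mu(x)^k .
\]
Thus $\Phi(\mu)\ge1$ throughout. On the other hand, when $\mu(x)$ is lowered, each factor $\mu(X_{uv})$ with $x\in X_{uv}$ is multiplied by
\[
1-\frac{\varepsilon\mu(x)}{\mu(X_{uv})}\le\exp\Bigl(-\frac{\varepsilon\mu(x)}{\mu(X_{uv})}\Bigr).
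\]
The other factors of the numerator do not change, and the denominator is multiplied by $(1-\varepsilon)^k$. Hence $\Phi$ is multiplied by at most
\[
\exp(-\varepsilon d_\mu(x))\,(1-\varepsilon)^{-k}\le q,
\]
where $d_\mu(x)$ is the value before the change. Since $q<1$, only finitely many changes can occur.

From now on, $\mu$ is the final function. It satisfies
\begin{equation}\label{pot}
d_\mu(x)\le K\qquad\text{for every }x\in X.
\end{equation}

\noindent{\bf Step 2.} For an ordered pair $(u,v)$ of adjacent vertices of $G$, define
\[
\sigma_{u,v}(x)=
\begin{cases}
1,&x\in X_u\setminus X_v,\\
-1,&x\in X_v\setminus X_u,\\
0,&\text{otherwise}.
\end{cases}
\]
Then $\sigma_{v,u}=-\sigma_{u,v}$. Each orientation $D$ of $G$ determines a function $w_D:X\to\mathbb R$ by
\[
w_D(x)=b+\sum_{(u,v)\in D}\frac{\mu(x)\,\sigma_{u,v}(x)}{\mu(X_{uv})},
\]
where the sum is over the arcs of $D$. By \eqref{pot}, every orientation satisfies
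\begin{equation}\label{range}
|w_D(x)-b|\le d_\mu(x)\le K\qquad\text{for every }x\in X.
\end{equation}

Now choose $D$ to maximize
\[
\Psi(D)=\sum_{x\in X}\frac{w_D(x)^2}{\mu(x)} .
\]
Let $(u,v)$ be an arc of $D$, put $m=\mu(X_{uv})$, and let $D'$ be obtained from $D$ by reversing this arc. Then
\[
w_{D'}(x)=w_D(x)-\frac{2\mu(x)\sigma_{u,v}(x)}{m}.
\]
By the definition of $\sigma_{u,v}$, we have $\sum_x\sigma_{u,v}(x)w_D(x)=w_D(X_u)-w_D(X_v)$ and $\sum_x\mu(x)\sigma_{u,v}(x)^2=m$. Therefore
\begin{align*}
0\ge\Psi(D')-\Psi(D)
&=-\frac4m\sum_{x\in X}\sigma_{u,v}(x)w_D(x)+\frac4{m^2}\sum_{x\in X}\mu(x)\sigma_{u,v}(x)^2\\
&=\frac4m\Bigl(1-\bigl(w_D(X_u)-w_D(X_v)\bigr)\Bigr).
\end{align*}
We conclude that
\begin{equation}\label{gap}
w_D(X_u)-w_D(X_v)\ge1\qquad\text{for every arc }(u,v)\text{ of }D.
\end{equation}

\noindent{\bf Step 3.} Carry out Steps 1 and 2 with $K=k+1/n$ for $n=1,2,\ldots$. By \eqref{range} and \eqref{gap}, we obtain functions $w_n:X\to[b-k-1/n,\,b+k+1/n]$ with $|w_n(X_u)-w_n(X_v)|\ge1$ for every edge $uv$. Since $X$ is finite, a subsequence converges to a function $w^*:X\to[b-k,b+k]$, and $w^*$ satisfies the same inequalities. The function $w=gw^*$ has values in $[a,a+2kg]$ and is as required.
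\end{proof}

Now let $H=(V,E)$ be a nice hypergraph of rank at most $r$, where $r\ge2$. Call a pair of adjacent vertices $u,v$ \emph{nested} if one of $E(u)$ and $E(v)$ contains the other, and \emph{crossing} otherwise. Nested pairs need no attention. Indeed, the containment is strict because $H$ is nice, so
\begin{equation}\label{nested}
|s_w(u)-s_w(v)|\ge\min_{e\in E}w(e)
\end{equation}
for every nested pair $u,v$ and every positive weighting $w$.

Let $G_H$ be the graph on $V$ whose edges are the crossing pairs. Take $X=E$ and $X_v=E(v)$. Then $X_{uv}$ consists of the edges of $H$ that contain exactly one of $u$ and $v$.

\begin{lem}\label{density}
With these choices, $G_H$ has a $\binom r2$-assignment.
\end{lem}

\begin{proof}
Let $S$ be a set of crossing pairs, and put $F=\bigcup_{uv\in S}X_{uv}$. By Lemma \ref{ore}, applied to the bipartite graph that joins each crossing pair $uv$ to the elements of $X_{uv}$, it is enough to show that $|S|\le\binom r2|F|$.

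Consider the graph formed by the pairs in $S$ and their endpoints. Let $C$ be the vertex set of one of its components, and let $S_C$ be the set of pairs of $S$ inside $C$. We claim that
\begin{equation}\label{charge}
|S_C|\le\frac{r-1}{2}\sum_{e\in F}|e\cap C|.
\end{equation}

Suppose first that every pair in $S_C$ is contained in an edge of $F$. Then
\[
|S_C|\le\sum_{e\in F}\binom{|e\cap C|}{2},
\]
and \eqref{charge} follows from $|e\cap C|\le r$.

Suppose next that some pair in $S_C$ is contained in no edge of $F$. Its two vertices are adjacent in $H$, so they lie in a common edge $f\notin F$. By the definition of $F$, the edge $f$ contains both or neither of the vertices of each pair in $S$. As $C$ is connected by pairs of $S$, it follows that $C\subseteq f$. Hence $|C|\le r$, and
\[
|S_C|\le\binom{|C|}{2}\le\frac{r-1}{2}|C|.
\]
Every $v\in C$ belongs to some pair $uv\in S$. Since this pair is crossing, some edge of $H$ contains $v$ but not $u$, and that edge is in $F$. Thus $|C|\le\sum_{e\in F}|e\cap C|$, which proves \eqref{charge} in this case too.

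The components are vertex-disjoint, so summing \eqref{charge} over them gives
\[
|S|\le\frac{r-1}{2}\sum_{e\in F}|e|\le\binom r2|F|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{real}]
By Lemma \ref{density}, we may apply Lemma \ref{key} to $G_H$ with $k=\binom r2$ and $a=g=1$. We obtain $w:E\to[1,r^2-r+1]$ with $|s_w(u)-s_w(v)|\ge1$ for every crossing pair. By \eqref{nested}, the same inequality holds for every nested pair.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{additive}}

Two more lemmas are needed. We prove the second one, since the strict inequality in it matters for our constants.

\begin{lem}[Hakimi \cite{H}]\label{hakimi}
Let $k$ be a positive integer. Every graph $G$ with $\Mad(G)\le2k$ has an orientation in which all out-degrees are at most $k$.
\end{lem}

\begin{lem}[Beck and Fiala \cite{BF}]\label{bf}
Let $t\ge3$ be an integer, and let $(A_i)_{i\in I}$ be a finite family of subsets of a finite set $X$ such that each element lies in $A_i$ for at most $t$ indices $i$. For every $w:X\to\mathbb R$ there is a function $w'$ with $w'(x)\in\{\lfloor w(x)\rfloor,\lceil w(x)\rceil\}$ for all $x\in X$ and
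\[
|w'(A_i)-w(A_i)|<t-1\qquad\text{for all }i\in I.
\]
\end{lem}

\begin{proof}
Start with $w'=w$. Call $x$ \emph{floating} if $w'(x)$ is not an integer, and call $i$ \emph{active} if $A_i$ contains at least $t$ floating elements. Counting incidences shows that there are at most as many active indices as floating elements.

If there are strictly fewer, then some nonzero vector supported on the floating elements has sum zero on $A_i$ for every active $i$. Move $w'$ in the direction of this vector until a floating element first becomes an integer, and repeat. Integer values never change, each $w'(x)$ stays between $\lfloor w(x)\rfloor$ and $\lceil w(x)\rceil$, and $w'(A_i)$ is unchanged by every move made while $i$ is active.

Eventually the numbers of active indices and floating elements are equal, possibly both zero. The same count then shows that $A_i$ has exactly $t$ floating elements for each active $i$. Finish by rounding each floating element to a nearest integer.

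If $i$ was active just before this last rounding, its error is at most $t/2<t-1$. Otherwise, consider the first moment at which $i$ was not active. At that moment $w'(A_i)=w(A_i)$, and $A_i$ had at most $t-1$ floating elements. Each of them changed by less than $1$ afterwards, so the error is again less than $t-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $g$ be a positive integer, and put $\gamma=g+2r-3$. By Lemmas \ref{key} and \ref{density}, there is a weighting
\[
w:E\to[g,\ g+r(r-1)\gamma]
\]
with $|s_w(u)-s_w(v)|\ge\gamma$ for every crossing pair $u,v$.

Each edge of $H$ belongs to $E(v)$ for at most $r$ vertices $v$. Apply Lemma \ref{bf} to the family $(E(v))_{v\in V}$ with $t=r$, and let $w'$ be the resulting integer weighting. Its values remain in the same interval, because the endpoints are integers. For a crossing pair $u,v$ we have
\[
|s_{w'}(u)-s_{w'}(v)|>\gamma-2(r-1)=g-1 .
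\]
The left-hand side is an integer, so it is at least $g$. For a nested pair, the same bound follows from \eqref{nested}. Hence $w'$ is $g$-strong. When $g=1$, its values lie in $\{1,\ldots,2r(r-1)^2+1\}$.
\end{proof}

In the last proof, we split each neighborhood along an orientation before rounding. This device is known from the study of discrepancy in sparse graphs \cite{GJO}.

\begin{proof}[Proof of Theorem \ref{additive}]
By Lemma \ref{hakimi}, $G$ has an orientation $D_0$ with all out-degrees at most $k$. Take $X=V(G)$ and $X_v=N(v)$. For every edge $uv$, the set $X_{uv}=N(u)\triangle N(v)$ contains both $u$ and $v$. So assigning each edge to its tail in $D_0$ is a $k$-assignment. Lemma \ref{key}, with $a=1$ and $g=4k-2$, gives a function
\[
w:V(G)\to[1,\ 8k^2-4k+1]
\]
such that $|w(N(u))-w(N(v))|\ge4k-2$ for every edge $uv$.

A vertex $x$ belongs to $N^-_{D_0}(v)$ exactly when $v\in N^+_{D_0}(x)$, and this happens for at most $k$ vertices $v$. Apply Lemma \ref{bf} to the family $(N^-_{D_0}(v))_{v\in V(G)}$ with $t=k$. We obtain a labeling $w'$ with values in $\{1,\ldots,8k^2-4k+1\}$. The rounding error on $N^-_{D_0}(v)$ is less than $k-1$. The error on $N^+_{D_0}(v)$ is at most $k$, since this set has at most $k$ elements. Thus
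\[
|w'(N(v))-w(N(v))|<2k-1\qquad\text{for every }v\in V(G).
\]
For every edge $uv$, it follows that
\[
|w'(N(u))-w'(N(v))|>(4k-2)-2(2k-1)=0 .
\]
Hence $\eta(G)\le8k^2-4k+1$. A planar graph has $\Mad(G)<6$, and taking $k=3$ gives $\eta(G)\le61$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AZM} S. Agrawal, M. Zadimoghaddam and V. Mirrokni, Proportional allocation: simple, distributed, and diverse matching with high entropy, in \emph{Proceedings of the 35th International Conference on Machine Learning}, 2018.

\bibitem{Ball} K. Ball, The plank problem for symmetric bodies, \emph{Invent. Math.} 104 (1991), 535--543.

\bibitem{Bang} T. Bang, A solution of the ``plank problem'', \emph{Proc. Amer. Math. Soc.} 2 (1951), 990--993.

\bibitem{BBC} T. Bartnicki, B. Bosek, S. Czerwi\'nski, J. Grytczuk, G. Matecki and W. \.Zelazny, Additive coloring of planar graphs, \emph{Graphs Combin.} 30 (2014), 1087--1098.

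\bibitem{BF} J. Beck and T. Fiala, ``Integer-making'' theorems, \emph{Discrete Appl. Math.} 3 (1981), 1--8.

\bibitem{BDFH} P. Bennett, A. Dudek, A. Frieze and L. Helenius, Weak and strong versions of the 1-2-3 conjecture for uniform hypergraphs, \emph{Electron. J. Combin.} 23 (2016), \#P2.46.

\bibitem{BGP} M. Borowiecki, J. Grytczuk and M. Pil\'sniak, Coloring chip configurations on graphs and digraphs, \emph{Inform. Process. Lett.} 112 (2012), 1--4.

\bibitem{CMW} Y. Chen, B. Mohar and H. Wu, Proper orientations and proper chromatic number, \emph{J. Combin. Theory Ser. B} 161 (2023), 63--85.

\bibitem{CGZ} S. Czerwi\'nski, J. Grytczuk and W. \.Zelazny, Lucky labelings of graphs, \emph{Inform. Process. Lett.} 109 (2009), 1078--1081.

\bibitem{GJO} M. Grobler, Y. Jiang, P. Ossona de Mendez, S. Siebertz and A. Vigny, Discrepancy and sparsity, \emph{J. Combin. Theory Ser. B} 169 (2024), 96--133.

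\bibitem{G} J. Grytczuk, From the 1-2-3 conjecture to the Riemann hypothesis, \emph{European J. Combin.} 91 (2021), 103213.

\bibitem{H} S. L. Hakimi, On the degrees of the vertices of a directed graph, \emph{J. Franklin Inst.} 279 (1965), 290--308.

\bibitem{KKP} M. Kalkowski, M. Karo\'nski and F. Pfender, The 1-2-3-conjecture for hypergraphs, \emph{J. Graph Theory} 85 (2017), 706--715.

\bibitem{KLT} M. Karo\'nski, T. {\L}uczak and A. Thomason, Edge weights and vertex colours, \emph{J. Combin. Theory Ser. B} 91 (2004), 151--157.

\bibitem{K} R. Keusch, A solution to the 1-2-3 conjecture, \emph{J. Combin. Theory Ser. B} 166 (2024), 183--202.

\bibitem{KK} A. Koutsoutis and J. Koutsoutis, An elementary proof of a tight $\Delta+1$ bound for the additive chromatic number, arXiv:2610.30174, 2026.

\bibitem{LSW} N. Linial, A. Samorodnitsky and A. Wigderson, A deterministic strongly polynomial algorithm for matrix scaling and approximate permanents, \emph{Combinatorica} 20 (2000), 545--568.

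\bibitem{Ore} O. Ore, Studies on directed graphs, I, \emph{Ann. of Math.} 63 (1956), 383--406.

\bibitem{WWY} L. Wang, X. Wang and G. Yu, New results on proper orientation number of graphs, arXiv:2604.14670, 2026.

\end{thebibliography}

\end{document}
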